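# Random complex phase retrieval needs exactly 4M−4 measurements: a proof of Vinzant's conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $p_M$ be the probability that $4M-5$ complex Gaussian intensity measurements determine every vector of $\mathbb C^M$ up to phase. Vinzant conjectured in 2015 that $p_M<1$ for every $M$ and that $p_M\to0$. We prove that $p_M\le e^{-c\sqrt M}$ for all $M\ge2$. The proof adapts Lv's approach to identifiability through principal angles on the Grassmann manifold.

## 1. The problem and the results

Call $A\in\mathbb C^{N\times M}$ *phase injective* if $|Ax|=|Ay|$, with moduli taken entrywise, implies $y=e^{i\theta}x$ for some real $\theta$.

### Previous results

The literature is cited from memory.

- Balan, Casazza and Edidin (*On signal reconstruction without phase*, 2006) proved that $4M-2$ generic rows suffice.
- Heinosaari, Mazzarella and Wolf (*Quantum tomography under prior information*, 2013) proved that $4M-O(\log M)$ rows are necessary.
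- Bandeira, Cahill, Mixon and Nelson (*Saving phase*, 2014) conjectured that the threshold is $4M-4$, and verified this for $M=2,3$.
- Conca, Edidin, Hering and Vinzant (*An algebraic characterization of injectivity in phase retrieval*, 2015) proved that almost every $A$ is phase injective when $N\ge4M-4$. They also proved that $4M-4$ rows are necessary when $M=2^k+1$.
- Vinzant (*A small frame and a certificate of its injectivity*, 2015) disproved necessity in general, with an open set of phase injective $11\times4$ matrices.

Vinzant then proposed the following replacement. It is recorded in Mixon's *Conjectures from SampTA* (2015) and in *Randomstrasse101: Open Problems of 2025* by Bandeira and coauthors.

**Conjecture.** Let $p_M$ be the probability that a $(4M-5)\times M$ complex Gaussian matrix is phase injective. Then (a) $p_M<1$ for all $M\ge 2$, and (b) $p_M\to0$.

I recall a 2026 preprint of Zhangsong Li proving (a). I know of no proof of (b), or even of $\limsup p_M<1$.

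### What is new

**Theorem 1.** There is an absolute constant $c>0$ such that
$$p_M\le e^{-c\sqrt M}\qquad\text{for every }M\ge2 .$$

The new content is part (b), with a superpolynomial rate. Part (a) is recovered along the way.

Combine Theorem 1 with the theorem of Conca, Edidin, Hering and Vinzant. If Gaussian rows are drawn one at a time, then **phase injectivity first occurs at exactly $4M-4$ rows**, with probability at least $1-e^{-c\sqrt M}$. Phase injectivity is unchanged by $A\mapsto DAT$ for invertible $T$ and invertible diagonal $D$. The same conclusion therefore holds for every centered, nondegenerate complex elliptical row distribution with no atom at zero.

The method also shows that recovery is exponentially unstable when it first becomes possible.

**Theorem 2.** There are absolute constants $C,c>0$ with the following property. Let $A$ be an $N\times M$ complex Gaussian matrix with $4M-4\le N\le4M$. With probability at least $1-Ce^{-c\sqrt M}$, there are $x,y$ such that $Ax,Ay$ are orthonormal and
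$$\big\||Ax|-|Ay|\big\|\le Ce^{-cM}.$$

These theorems concern random measurements. They do not determine the smallest specially designed frame, and I do not claim that the rate $\sqrt M$ is optimal.

### Method and credit

Lv (*Impacts of high dimensionality in finite samples*, Ann. Statist., 2013) studies identifiability by viewing the competing models as a family of subspaces. He measures the spread of that family through principal angles and Selberg-type integrals. He also separates radial and angular variables to reduce non-Gaussian questions to Gaussian ones.

We apply these ideas to the two-dimensional subspaces that cause phase retrieval to fail. Lv uses the geometry to bound a packing. We use it to show that the family is so spread out that a random subspace contains one of its members. The proof has three steps.

1. We plant an approximate ambiguity and show that it almost always yields an exact one (§3).
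2. We bound the principal angles between two independently planted planes (§4).
3. We deduce that the planted density is nearly analytic along Gaussian rotations, and hence is rarely tiny (§§5–6).

Other borrowed ideas are negatively spiked Wishart planting and its second-moment formula (Perry–Wein–Bandeira–Moitra; Bandeira–Kunisky–Wein), invertibility through row distances (Rudelson–Vershynin), Gaussian rotation (Maurey–Pisier), and Remez-type propagation of smallness.

## 2. Conventions and standard tools

The letters $C,c$ denote positive constants that may change from line to line. They are absolute unless stated otherwise. The norm $\|\cdot\|$ is the Euclidean or operator norm, and $\|\cdot\|_F$ is the Frobenius norm.

A *real Gaussian matrix* has independent $N(0,\frac12)$ entries. A *complex Gaussian matrix* has independent real Gaussian matrices as its real and imaginary parts.

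For a matrix of full column rank, phase injectivity depends only on the range, so we also apply the term to subspaces. The property is semialgebraic, hence measurable.

We use the following published results. For (T3) and (T4), see Muirhead, *Aspects of Multivariate Statistical Theory*, Chapters 2–3.

**(T1) Carbery–Wright inequality (2001).** If $q$ is a nonzero real polynomial of degree at most two in independent Gaussians, then $\mathbb P\big(|q|\le s(\mathbb Eq^2)^{1/2}\big)\le C\sqrt s$ for all $s>0$.

**(T2) Blaschke–Santaló inequality.** An origin-symmetric convex body $L\subset\mathbb R^2$ and its polar $L^\circ$ satisfy $\operatorname{area}(L)\operatorname{area}(L^\circ)\le\pi^2$.

**(T3) Matrix gamma and beta integrals.** Put $\Gamma_4(a)=\pi^3\prod_{j=0}^3\Gamma(a-j/2)$. For $a,b>3/2$ and $S\succ0$, integration over real positive definite $4\times4$ matrices $T$ gives
$$\int e^{-\operatorname{tr}TS}(\det T)^{a-5/2}\,dT=\Gamma_4(a)(\det S)^{-a},\qquad
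\int\frac{(\det T)^{a-5/2}}{\det(I+T)^{a+b}}\,dT=\frac{\Gamma_4(a)\Gamma_4(b)}{\Gamma_4(a+b)}.$$
By monotone convergence, the first integral is infinite for singular $S\succeq0$.

**(T4) Gaussian polar decomposition.** If $Y$ is an $n\times2$ real Gaussian matrix, then $Y(Y^TY)^{-1/2}$ is a uniform orthonormal two-frame, independent of $Y^TY$. For $2s<n-1$,
$$\mathbb E\det(Y^TY)^{-s}=\frac{\Gamma(\frac n2-s)\,\Gamma(\frac{n-1}2-s)}{\Gamma(\frac n2)\,\Gamma(\frac{n-1}2)}.$$

**(T5) Matrix facts.** The determinant of a positive semidefinite block matrix is at most the product of the determinants of its diagonal blocks (Fischer). For complex symmetric $B$, there is a unitary $Q$ such that $Q^TBQ$ is nonnegative and diagonal (Takagi). If $0\prec B\preceq B'$, then $\log B\preceq\log B'$ (Löwner).

## 3. Planting an ambiguous plane

Let $Y$ be an $N\times2$ real Gaussian matrix. Let $D$ be an independent diagonal matrix whose diagonal entries are independent and uniform on the unit circle. Set
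$$O=Y(Y^TY)^{-1/2},\qquad X=DO. \tag{1}$$
Then $X^*X=I_2$. The two vectors $X(1,\pm i)^T/\sqrt2$ are orthonormal and have the same entrywise moduli. Thus no phase injective subspace contains the range of $X$.

Put $K=N-M$, and let $G$ be a $K\times N$ complex Gaussian matrix. By unitary invariance, $\ker G$ has the same law as the range of an $N\times M$ complex Gaussian matrix. For $t\ge1$, define
$$Z(G)=(1+t)^{2K}\,\mathbb E_X\exp\big(-t\|GX\|_F^2\big). \tag{2}$$
This function is bounded and continuous. It is the density, relative to the law of $G$, of
$$\widetilde G=G(I+tXX^*)^{-1/2},$$
where $X$ is independent of $G$. In particular, $\mathbb EZ(G)=1$.

**Lemma 3.** Let $N>M\ge3$. Then $\ker\widetilde G$ has the same law as the range of
$$D\,[\,O+\Xi,\ H\,],$$
where $D,Y,H,\Xi$ are independent, $H$ is an $N\times(M-2)$ complex Gaussian matrix, and $\mathbb E\|\Xi\|_F^2\le4N/t$.

*Proof.* We have $\ker\widetilde G=(I+tXX^*)^{1/2}\ker G$. Comparing column covariances given $X$, this has the law of the range of $A+\sqrt t\,XW$. Here $A$ and $W$ are independent complex Gaussian matrices of sizes $N\times M$ and $2\times M$.

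Choose a unitary $Q=Q(W)$ with $WQ=[W_0,\ 0]$, where $W_0=(WW^*)^{1/2}$. The matrix $D^*AQ=[H_0,\ H]$ is complex Gaussian and independent of $(D,Y,W)$. Moreover,
$$(A+\sqrt t\,XW)Q=D\,[\,H_0+\sqrt t\,OW_0,\ H\,].$$
An invertible operation on the first two columns gives the stated form, with $\Xi=t^{-1/2}H_0W_0^{-1}$.

Each diagonal entry of $(WW^*)^{-1}$ is the reciprocal of the squared distance from one row of $W$ to the span of the other. That squared distance has the Gamma$(M-1)$ law. Hence $\mathbb E\|W_0^{-1}\|_F^2=2/(M-2)\le2$. Since $\mathbb E\|H_0\|_F^2=2N$, the bound follows. ∎

A matrix with two real columns is not phase injective. The next lemma shows that this failure typically survives perturbation. It is the only step that uses the exact value $N=4M-5$.

**Lemma 4.** Let $M\ge2$, $N=4M-5$ and $0<\delta\le1$. Let $A_0=[Y,\ H]$, where $Y$ is $N\times2$ real Gaussian and $H$ is an independent $N\times(M-2)$ complex Gaussian matrix. With probability at least $1-CN^2\delta^{1/8}$, no matrix $A$ with $\|A-A_0\|\le\delta$ is phase injective.

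*Proof.* For
$$h=(h_1,h_2,h_3,w,w')\in\mathbb R^3\times\mathbb C^{M-2}\times\mathbb C^{M-2}\cong\mathbb R^N,$$
define the column vectors
$$u=(1,\,-ih_3,\,w),\qquad v=(ih_1,\,1+ih_2,\,w').$$
Their top $2\times2$ minor is $1-h_1h_3+ih_2$, so they are linearly independent when $\|h\|\le1$. Define $F_A:\mathbb R^N\to\mathbb R^N$ by
$$F_A(h)=\operatorname{Im}\big(\overline{Au}\circ Av\big),$$
where $\circ$ is the entrywise product. Since
$$|A(u+iv)|^2-|A(u-iv)|^2=-4F_A(h),$$
it suffices to find a zero of $F_A$ in the unit ball.

We have $F_{A_0}(0)=0$. Let $J$ be the derivative of $F_{A_0}$ at zero. If row $j$ of $A_0$ is $(y_1,y_2,g)$, then
$$(Jh)_j=h_1y_1^2+h_2y_1y_2+h_3y_2^2+y_1\operatorname{Im}(gw')-y_2\operatorname{Im}(gw).$$
The rows of $J$ are independent. The five terms displayed are uncorrelated, and their variances sum to at least $\|h\|^2/4$.

If the least singular value satisfies $s_{\min}(J)\le s$, then some row of $J$ lies within $\sqrt N s$ of the span of the others. For each row, condition on the others, choose a unit vector $h$ orthogonal to them, and apply (T1). A union bound gives
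$$\mathbb P(s_{\min}(J)\le s)\le CN^{5/4}\sqrt s.$$
Put $L=\delta^{-1/8}$. Markov's inequality gives $\mathbb P(\|A_0\|>L)\le N^2\delta^{1/4}$. Thus, with the probability claimed,
$$\|A_0\|\le L,\qquad s_{\min}(J)\ge13\delta^{1/4}.$$

Assume these bounds, and let $\|A-A_0\|\le\delta$ and $\|h\|\le\sqrt\delta$. We have $\|u-e_1\|,\|v-e_2\|\le\|h\|$ and $\|u\|,\|v\|\le2$. Using $\|x\circ y\|\le\|x\|\|y\|$, we get
$$\|F_{A_0}(h)-Jh\|\le L^2\delta,\qquad \|F_A(h)-F_{A_0}(h)\|\le12L\delta.$$
Therefore
$$\|h-J^{-1}F_A(h)\|\le\frac{13L^2\delta}{13\delta^{1/4}}=\sqrt\delta.$$
By Brouwer's theorem, the map $h\mapsto h-J^{-1}F_A(h)$ has a fixed point in the ball of radius $\sqrt\delta$. That point is a zero of $F_A$. ∎

## 4. Principal angles between ambiguous planes

Let $X,X'$ be independent copies of (1), and put
$$R=X^*X',\qquad \Delta=\det(I_2-RR^*),\qquad m=\frac{N-7}4.$$
The singular values of $R$ are the cosines of the principal angles between the two planes. Thus $\Delta$ is the product of their squared sines. Throughout this section, $N\ge250$.

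**Proposition 5.** There are absolute constants $C,c_0>0$ such that
$$\mathbb E\big[\Delta^{-4N/5};\ \|R\|\le\tfrac1{10}\big]\le C,\qquad
\mathbb E\big[\Delta^{-3m};\ \|R\|>\tfrac1{10}\big]\le Ce^{-c_0N}.$$

We need three lemmas. The first two control how close the range of $X$ can be to its complex conjugate.

**Lemma 6.** Let $y\in\mathbb R^2$ be real Gaussian, let $\theta$ be an independent uniform angle, and put $\xi=(y\cos\theta,\ y\sin\theta)\in\mathbb R^4$. For every real $T\succeq0$,
$$\mathbb Ee^{-\xi^TT\xi}\le\det(I+T)^{-1/4}.$$

*Proof.* Put $B=I+T$ and $\kappa=(\det B)^{-1/4}$. For $v\in\mathbb R^2$, let
$$q(v)=\det\big((v\otimes I_2)^TB(v\otimes I_2)\big).$$
This is a homogeneous quartic, positive away from zero. Integrating first in $y$ and then using polar coordinates gives
$$\mathbb Ee^{-\xi^TT\xi}=\mathbb E_\theta\,q(\cos\theta,\sin\theta)^{-1/2}=\frac{\operatorname{area}\{q\le1\}}\pi.$$

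Fischer's inequality, applied to $([v,w]\otimes I_2)^TB([v,w]\otimes I_2)$, gives
$$(\det[v,w])^4\det B\le q(v)q(w).$$
So $|\det[v,w]|\le\kappa$ for all $v,w\in\{q\le1\}$. By bilinearity, the same holds on the convex hull $L$ of this set. The rotation of $L$ by a right angle therefore lies in $\kappa L^\circ$. By (T2),
$$\operatorname{area}(L)^2\le\kappa^2\operatorname{area}(L)\operatorname{area}(L^\circ)\le\kappa^2\pi^2.$$
Hence $\operatorname{area}\{q\le1\}\le\kappa\pi$. ∎

**Lemma 7.** Let $U=[\operatorname{Re}X,\ \operatorname{Im}X]$ and $\Lambda=16\det(U^TU)$. Then $\mathbb E\Lambda^{-m}\le CN^{7/2}$.

*Proof.* Let $S$ be the Gram matrix of the columns of $[\operatorname{Re}(DY),\ \operatorname{Im}(DY)]$. The rows of the latter matrix are independent copies of $\xi$. By Lemma 6,
$$\mathbb Ee^{-\operatorname{tr}TS}\le\det(I+T)^{-N/4}.$$
Multiply by $(\det T)^{m-5/2}$ and integrate. Since $N/4-m=7/4>3/2$, (T3) gives
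$$\mathbb E(\det S)^{-m}\le\frac{\Gamma_4(7/4)}{\Gamma_4(N/4)}.$$

We now remove the radial part. We have $\det S=\det(U^TU)\det(Y^TY)^2$, and the two factors are independent by (T4). The moment formula in (T4), with $s=2m$, yields
$$\mathbb E\Lambda^{-m}\le C\,16^{-m}\,\frac{\Gamma(\frac N2)\Gamma(\frac{N-1}2)}{\Gamma_4(N/4)}.$$
Here $16^{-m}=2^{7-N}$, while the duplication formula gives
$$\Gamma_4(N/4)=\pi^4\,2^{6-N}\,\Gamma(\tfrac N2-1)\,\Gamma(\tfrac N2-3).$$
The exponential factors cancel. The remaining ratio of gamma functions is $O(N^{7/2})$. ∎

For $\lambda=(\lambda_1,\lambda_2)\in[\frac12,1)^2$, define the isometry
$$V_\lambda=\begin{pmatrix}\sqrt{\lambda_1}&0\\ i\sqrt{1-\lambda_1}&0\\0&\sqrt{\lambda_2}\\0&i\sqrt{1-\lambda_2}\end{pmatrix}.$$

**Lemma 8.** Let $\Omega$ be real symmetric with $0\prec\Omega\preceq I_4$. Let $\beta\in[\frac12,1)$ and $\nu_j=\min(\lambda_j,\beta)$. Then
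$$\det(V_\lambda^*\Omega V_\lambda)\ge(\det\Omega)^\beta\prod_{j=1}^2\Big(\frac{\lambda_j}{\nu_j}\Big)^{\nu_j}\Big(\frac{1-\lambda_j}{1-\nu_j}\Big)^{1-\nu_j}.$$

*Proof.* Put
$$S_\lambda=\operatorname{Re}(V_\lambda V_\lambda^*)=\operatorname{diag}(\lambda_1,1-\lambda_1,\lambda_2,1-\lambda_2).$$
Let $E=(S_\lambda S_\nu^{-1})^{1/2}$ and $B=E\Omega E$. Then $V_\lambda=EV_\nu$, so $V_\lambda^*\Omega V_\lambda=V_\nu^*BV_\nu$.

Jensen's inequality gives $\log(z^*Bz)\ge z^*(\log B)z$ for every unit vector $z$. Apply it to the images under $V_\nu$ of an orthonormal eigenbasis of $V_\nu^*BV_\nu$, and sum. Since $\log B$ is real symmetric,
$$\log\det(V_\nu^*BV_\nu)\ge\operatorname{tr}(V_\nu V_\nu^*\log B)=\operatorname{tr}(S_\nu\log B).$$

Since $B\preceq E^2$, (T5) gives $\log(E^2)-\log B\succeq0$. Also $S_\nu\preceq\beta I$. Hence
$$\operatorname{tr}\big(S_\nu(\log(E^2)-\log B)\big)\le\beta\operatorname{tr}\big(\log(E^2)-\log B\big)=-\beta\log\det\Omega.$$
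Combining the last two displays,
$$\log\det(V_\lambda^*\Omega V_\lambda)\ge\beta\log\det\Omega+\operatorname{tr}\big(S_\nu\log(E^2)\big).$$
Exponentiating proves the lemma. ∎

**Proof of Proposition 5.** Write $X'=D'O'$. The matrix $D'^*X$ has the law of $X$ and is independent of $O'$. We may therefore take $R=X^*O'$.

*Normal form.* By Takagi's factorization, choose a unitary $Q$ such that
$$(XQ)^T(XQ)=\operatorname{diag}(2\lambda_1-1,\ 2\lambda_2-1),\qquad \tfrac12\le\lambda_2\le\lambda_1\le1.$$
Together with $(XQ)^*(XQ)=I_2$, this shows that the real and imaginary parts of the two columns of $XQ$ are four mutually orthogonal vectors. Their squared lengths are $\lambda_1,1-\lambda_1,\lambda_2,1-\lambda_2$.

The matrix $UU^T=\operatorname{Re}(XX^*)$ is unchanged when $X$ is replaced by $XQ$. Hence
$$\Lambda=\prod_{j=1}^2 4\lambda_j(1-\lambda_j).$$
By Lemma 7, $\lambda_1<1$ almost surely. Thus $XQ=FV_\lambda$, where $F$ is a real $N\times4$ isometry depending only on $X$. Put
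$$\Omega=F^T(I-O'O'^T)F,\qquad\omega=\det\Omega.$$
Then $0\preceq\Omega\preceq I$ and $\Delta=\det(V_\lambda^*\Omega V_\lambda)$.

*The law of $\omega$.* By rotation invariance of $O'$, the variable $\omega$ is independent of $X$. It has the law of $\det(O_-^TO_-)$, where the subscript means that the first four rows are deleted. We have
$$\det(Y_-^TY_-)=\det(O_-^TO_-)\det(Y^TY),$$
with independent factors on the right. Applying (T4) with $n=N-4$ and with $n=N$ gives
$$\mathbb E\omega^{-s}=\prod_{j=2}^5\frac{N-j}{N-j-2s}\qquad(2s<N-5). \tag{3}$$
In particular, $\Omega\succ0$ almost surely.

*The case $\lambda_1\le3/5$.* Lemma 8 with $\beta=3/5$ gives $\Delta\ge\omega^{3/5}$. By (3) and $N\ge250$,
$$\mathbb E\big[\Delta^{-4N/5};\ \lambda_1\le\tfrac35\big]\le\mathbb E\omega^{-12N/25}\le50^4. \tag{4}$$

*The case $\lambda_1>3/5$.* Lemma 8 with $\beta=2/3$ gives $\Delta^3\ge\omega^2k(\lambda_1)k(\lambda_2)$, where
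$$k(x)=\begin{cases}1,&\frac12\le x\le\frac23,\\[2pt] \frac{27}4x^2(1-x),&\frac23\le x<1.\end{cases}$$
The ratio $k(x)/(4x(1-x))$ is increasing on $[\frac12,1)$. It equals $1$ at $x=1/2$ and $25/24$ at $x=3/5$. So in this case
$$\Delta^3\ge\tfrac{25}{24}\,\omega^2\Lambda.$$
Formula (3) gives $\mathbb E\omega^{-2m}\le N^4$. By independence and Lemma 7,
$$\mathbb E\big[\Delta^{-3m};\ \lambda_1>\tfrac35\big]\le\big(\tfrac{24}{25}\big)^m\,\mathbb E\omega^{-2m}\,\mathbb E\Lambda^{-m}\le CN^8(0.96)^{N/4}. \tag{5}$$

*Conclusion.* Note that $4N/5-3m=N/20+21/4$.

If $\|R\|\le1/10$, then $\Delta\ge0.99^2$, so $\Delta^{-4N/5}\le C(0.99)^{-N/10}\Delta^{-3m}$. Since $(0.99)^{-1/10}(0.96)^{1/4}<1$, the first assertion follows from (4) and (5).

If $\|R\|>1/10$, then $\Delta\le0.99$, so $\Delta^{-3m}\le(0.99)^{N/20}\Delta^{-4N/5}$. The second assertion also follows from (4) and (5). ∎

## 5. Fourier decay of the planted density

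From now on, fix
$$t=e^{c_0N/21}$$
in (2), with $c_0$ from Proposition 5. Let $G,G'$ be independent $K\times N$ complex Gaussian matrices, and put
$$G_\theta=G\cos\theta+G'\sin\theta,\qquad f(\theta)=Z(G_\theta),\qquad \hat f(n)=\frac1{2\pi}\int_{-\pi}^\pi f(\theta)e^{-in\theta}\,d\theta.$$
The process $(G_\theta)$ is stationary in $\theta$.

**Proposition 9.** There are absolute constants $C_1\ge1$ and $\alpha>0$ such that, whenever $N\ge250$ and $1\le K\le3N/4$,
$$\sum_{|n|\ge d}\mathbb E|\hat f(n)|^2\le C_1e^{-2\alpha d}\qquad(0\le d\le N). \tag{6}$$

*Proof.* Given $X$ and $X'$, the rows of $[GX,\ G_\theta X']$ are independent complex Gaussian vectors with covariance
$$\Sigma=\begin{pmatrix}I_2&R\cos\theta\\R^*\cos\theta&I_2\end{pmatrix}.$$
Such a vector $\zeta$ satisfies $\mathbb Ee^{-t\|\zeta\|^2}=\det(I+t\Sigma)^{-1}$. With $\rho=t/(1+t)$, it follows that
$$\mathbb E[f(0)f(\theta)]=\Phi(\cos^2\theta),\qquad \Phi(z)=\mathbb E\det(I-z\rho^2RR^*)^{-K}=\sum_{k\ge0}\phi_kz^k.$$
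For each fixed $R$, the power series inside this expectation has nonnegative coefficients.

By stationarity, $\mathbb E|\hat f(n)|^2$ is the $n$th Fourier coefficient of $\Phi(\cos^2\theta)$. The Fourier coefficients of $\cos^{2k}\theta$ are nonnegative, sum to one, and vanish for $|n|>2k$. Thus
$$\sum_{|n|\ge d}\mathbb E|\hat f(n)|^2\le\sum_{2k\ge d}\phi_k. \tag{7}$$

Split $\Phi=\Phi_1+\Phi_2$ by restricting the expectation to $\|R\|\le1/10$ and to its complement, respectively.

For $0\le x\le0.01$,
$$-\log(1-1.05x)\le\frac{1.05}{0.9895}\,x\le-\frac{16}{15}\log(1-x).$$
Since $16K/15\le4N/5$, the first bound of Proposition 5 gives $\Phi_1(1.05)\le C$.

Next, $\det(I-\rho^2RR^*)$ is at most $1$ and at least $\max\{\Delta,(1+t)^{-2}\}$. Since $K\le3m+21/4$, the second bound of Proposition 5 gives
$$\Phi_2(1)\le C(1+t)^{21/2}e^{-c_0N}\le Ce^{-c_0N/2}.$$

The right side of (7) is therefore at most $C(1.05)^{-d/2}+Ce^{-c_0N/2}$. This proves (6). ∎

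## 6. The planted density is rarely tiny

The case $d=0$ of (6) says that $\mathbb EZ^2\le C_1$. By itself, this would only bound $p_M$ away from one. We now use the full Fourier decay.

**Lemma 10.** For every $\sigma>0$, there are $q\in(0,1)$ and $C_\sigma$ with the following property. Suppose that $P$ is holomorphic and $|P|\le B$ on the strip $|\operatorname{Im}z|<\sigma$. Suppose also that $|P|\le\varepsilon$ on a subset of $[-\pi,\pi]$ of Lebesgue measure at least $u\in(0,1]$. Then, for every integer $k\ge1$,
$$\max_{[-\pi,\pi]}|P|\le Bq^k+\varepsilon(C_\sigma/u)^k.$$

*Proof.* Constants in this proof depend on $\sigma$. In the closed set $\{|P|\le\varepsilon\}\cap[-\pi,\pi]$, choose points $\theta_1<\dots<\theta_k$ greedily from the left, with consecutive gaps at least $u/k$. This is possible because fewer than $k$ intervals of length $u/k$ cannot cover the set.

The function
$$b_j(z)=\tanh\frac{\pi(z-\theta_j)}{4\sigma}$$
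maps the strip conformally onto the unit disc and vanishes at $\theta_j$. On $[-\pi,\pi]$,
$$c|\theta-\theta_j|\le|b_j(\theta)|\le q:=\tanh\frac{\pi^2}{2\sigma}.$$
Define
$$\ell(z)=\sum_{j=1}^kP(\theta_j)\prod_{l\ne j}\frac{b_l(z)}{b_l(\theta_j)}.$$
Throughout the strip,
$$|\ell|\le\varepsilon\Big(\frac k{cu}\Big)^{k-1}\sum_{j=1}^k\frac1{(j-1)!\,(k-j)!}
=\frac{\varepsilon}{(k-1)!}\Big(\frac{2k}{cu}\Big)^{k-1}\le\varepsilon(C/u)^k.$$
The function $P-\ell$ vanishes at every $\theta_j$. Applying the Schwarz lemma $k$ times gives
$$|P-\ell|\le\big(B+\sup|\ell|\big)\prod_j|b_j|.$$
On $[-\pi,\pi]$ we conclude that $|P|\le Bq^k+2\sup|\ell|$. ∎

**Proposition 11.** Suppose that (6) holds, and that a measurable set $\mathcal E$ satisfies
$$\mathbb E[Z(G);\ G\in\mathcal E]\le C_1e^{-\alpha N}. \tag{8}$$
Then $\mathbb P(G\in\mathcal E)\le Ce^{-c\sqrt N}$, where $C,c$ depend only on $C_1,\alpha$.

*Proof.* Constants in this proof depend on $C_1,\alpha$. Let $p=\mathbb P(G\in\mathcal E)$, and assume $p>0$. Put $u=p/(20C_1)\le1/20$.

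Since $\mathbb EZ=1$ and $\mathbb EZ^2\le C_1$, the Paley–Zygmund inequality gives $\mathbb P(Z\ge\frac12)\ge1/(4C_1)$. The matrices $G_0=G$ and $G_{\pi/2}=G'$ are independent, so
$$\mathbb P\big(G\in\mathcal E,\ f(\pi/2)\ge\tfrac12\big)\ge5u. \tag{9}$$

Let $\mathcal T=\{\theta\in[-\pi,\pi]:G_\theta\in\mathcal E\}$, and let $\tau$ be its Lebesgue measure divided by $2\pi$. Shifting $\theta$ does not change $\tau$. By stationarity and averaging over shifts,
$$\mathbb P(G\in\mathcal E,\ \tau\le u)=\mathbb E[\tau;\ \tau\le u]\le u. \tag{10}$$

Put
$$P(z)=\sum_{|n|<N}\hat f(n)e^{inz},\qquad B=\sum_{|n|<N}|\hat f(n)|e^{\alpha|n|/2}.$$
Then $|P|\le B$ on the strip $|\operatorname{Im}z|<\alpha/2$, and (6) gives $\mathbb EB\le C$.

By stationarity, Parseval's identity and (6), we have $\mathbb E|f(\theta)-P(\theta)|^2\le C_1e^{-2\alpha N}$ for every $\theta$. Together with (8), this gives
$$\mathbb E\int_{\mathcal T}|P|\,d\theta\le\mathbb E\int_{\mathcal T}f\,d\theta+\mathbb E\int_{-\pi}^\pi|f-P|\,d\theta\le Ce^{-\alpha N}.$$
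By Markov's inequality, each of the following three bounds fails with probability at most $u$:
$$B\le\frac Cu,\qquad |f(\tfrac\pi2)-P(\tfrac\pi2)|\le\frac{Ce^{-\alpha N}}u,\qquad \int_{\mathcal T}|P|\,d\theta\le\frac{Ce^{-\alpha N}}u. \tag{11}$$

By (9) and (10), there is an outcome for which $f(\pi/2)\ge1/2$, $\tau>u$, and all three bounds in (11) hold. Fix that outcome.

The set $\mathcal T$ has measure greater than $2\pi u$. The last bound in (11) therefore shows that $|P|\le Ce^{-\alpha N}/u^2$ on a set of measure at least $u$. Lemma 10 gives, for every $k\ge1$,
$$\frac12\le f(\pi/2)\le\frac{Ce^{-\alpha N}}u+\frac Cu\,q^k+\frac{Ce^{-\alpha N}}{u^2}\Big(\frac Cu\Big)^k.$$
Take $k=\lceil C'\log(1/u)\rceil$, with $C'$ large enough that the middle term is at most $1/4$. Then
$$e^{\alpha N}\le\exp\big(C\log^2(1/u)\big).$$
Hence $u\le e^{-c\sqrt N}$, which proves the proposition. ∎

## 7. Proofs of the theorems

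In both theorems $N\le4M$, so $K=N-M\le3N/4$. Proposition 9 therefore applies for large $M$. Its conclusion remains true if we decrease $\alpha$ or increase $C_1$.

**Proof of Theorem 1.** Let $N=4M-5$, with $M$ large. Let $\mathcal E$ be the set of $K\times N$ matrices of rank $K$ whose kernel is phase injective. Then
$$\mathbb P(G\in\mathcal E)=p_M,\qquad \mathbb E[Z(G);\ G\in\mathcal E]=\mathbb P(\widetilde G\in\mathcal E).$$

Apply Lemma 3, remove the diagonal factor $D$, and multiply the first two columns on the right by $(Y^TY)^{1/2}$. This shows that $\mathbb P(\widetilde G\in\mathcal E)$ is the probability that
$$[\,Y+\Xi(Y^TY)^{1/2},\ H\,]$$
is phase injective. The perturbation satisfies $\mathbb E\|\Xi(Y^TY)^{1/2}\|^2\le4N^2/t$.

Lemma 4 covers all perturbations of norm at most $\delta$ simultaneously, including those that depend on $Y$. Taking $\delta=t^{-1/4}$ and using Markov's inequality gives
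$$\mathbb P(\widetilde G\in\mathcal E)\le4N^2t^{-1/2}+CN^2t^{-1/32}.$$
Since $t=e^{c_0N/21}$, condition (8) holds after adjusting the absolute constants. Proposition 11 yields $p_M\le Ce^{-c\sqrt M}$. After decreasing $c$, we have $p_M\le e^{-c\sqrt M}$ for all $M\ge M_0$, where $M_0$ is absolute.

For each fixed $M\ge2$, Lemma 4 with sufficiently small $\delta$ produces a ball of matrices none of which is phase injective. This ball has positive complex Gaussian measure, so $p_M<1$. Decreasing $c$ once more covers the finitely many $M<M_0$. ∎

**Proof of Theorem 2.** By enlarging $C$, we may assume that $M$ is large. By Lemma 3, $\|\Xi\|\le t^{-1/4}$ except with probability at most $4Nt^{-1/2}$. When this bound holds, the two vectors
$$D(O+\Xi)(1,\pm i)^T/\sqrt2$$
lie within $t^{-1/4}$ of two orthonormal vectors with identical entrywise moduli. Gram–Schmidt then gives orthonormal vectors $z,z'$ in their span with
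$$\big\||z|-|z'|\big\|\le C_2t^{-1/4},$$
where $C_2$ is absolute.

Let $\mathcal E$ be the set of $K\times N$ matrices whose kernel contains no such orthonormal pair. We have shown that
$$\mathbb E[Z(G);\ G\in\mathcal E]=\mathbb P(\widetilde G\in\mathcal E)\le4Nt^{-1/2}.$$
Proposition 11 gives $\mathbb P(G\in\mathcal E)\le Ce^{-c\sqrt M}$. Finally, $\ker G$ has the law of the range of $A$, and $t^{-1/4}\le e^{-cM}$. ∎
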